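\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Rind}{\mathbf R\!\operatorname{ind}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}

\title{Frobenius summands of the vector invariants\\ of $\SL_2$ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the indecomposable summands of the Frobenius pushforwards of the
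homogeneous coordinate ring of the Grassmannian $\mathrm{Gr}(2,n)$, in every
characteristic $p>0$, by means of twisted tensor products of tilting modules. Up to
shift there are exactly $(n-2)+(n-3)^2$ of them. So the ring has finite
$F$-representation type, which was known only for $p\ge\max\{n-2,3\}$. The same
finiteness follows for the invariants of any number of binary forms of degree less
than $p$, and for the generic determinantal rings of rank two.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R$ be the
ring of invariants of $n\ge4$ vectors under $\SL_2$, that is, the Pl\"ucker ring of
$\mathrm{Gr}(2,n)$. Our subject is the structure of the $R$-modules $F^e_*R$ obtained
by restricting scalars along powers of the Frobenius map. A graded ring has
\emph{finite $F$-representation type} (FFRT) if, up to shift, only finitely many
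indecomposables occur in these modules as $e$ varies.

The first question is whether $R$ has FFRT. This has been open when $p=2$ or $p<n-2$,
so for all but finitely many $n$ in each characteristic. Theorem~\ref{main} answers it
for all $p$ and $n$, and lists the summands. They are $n-2$ modules of covariants of
tilting modules, together with $(n-3)^2$ modules of cycles in certain complexes of
such modules. Their ranks depend on $p$, but their number does not.

It follows (Theorem~\ref{others}) that $k[W]^{\SL_2}$ has FFRT for every
representation $W$ whose weights are less than $p$, however large its dimension. So
does the ring defined by the $3\times3$ minors of a generic matrix, for every $p$. We
make no claim about representations with larger weights.

Sections 2 and 3 contain the general results. The main one is deduced from a rule for
a single Frobenius step (Theorems~\ref{step1} and~\ref{step2}), which is proved in
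Section 4. The point of the proof is that, after one step, each of our complexes can
be shortened until all its terms but one are projective for the Frobenius kernel.
Sections 5 and 6 work out the first new cases, and can be read as soon as
Theorem~\ref{step2} has been stated.

FFRT was introduced by Smith and Van den Bergh \cite{SV}, who proved it for invariants
of linearly reductive groups. It can fail for finite groups \cite{HS}. The closest
earlier work is that of Raedschelders, \v Spenko and Van den Bergh \cite{RSV1,RSV2},
who found the summands of $F^e_*R$ for $p\ge\max\{n-2,3\}$. Lyle's recent computation
of Frobenius multiplicities \cite{Lyle} builds on their theorem. We owe to
\cite{RSV1,RSV2} the passage to equivariant modules and Frobenius kernels, and the
idea that the summands come from syzygies of modules supported on the rank one locus.
The periodic complex of Section 4 plays the part that Tate cohomology plays there. Our
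proof does not use their results. Its main tool is the method of Doty and Henke
\cite{DH}: treat one $p$-adic digit at a time, split the product for that digit into
small tilting modules, and pass the rest to the next digit by Donkin's tensor product
formula \cite{Donkin}.

\section{Preliminaries}

Write $G=\SL_2$, let $E$ be its natural module, and identify weights with integers.
The modules $L(u)$, $\Delta(u)$, $\nabla(u)$, $T(u)$ are the simple, Weyl, induced and
indecomposable tilting modules, and $\St=L(p-1)$. Let $B$ be the Borel subgroup with
$\ind_B^Gk_u=\nabla(u)$ for $u\ge0$. Frobenius kernels are written $G_e$, $B_e$, and
$X^F$ is the Frobenius twist of $X$.

We use the following facts from \cite{Jantzen} without comment. Tilting modules are
self-dual. Tensor products of modules with good filtrations have good filtrations, and
such modules have no higher $G$-cohomology. Finally,
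$\St\ot\nabla(u)^F\cong\nabla(pu+p-1)$.

The first lemma is contained in \cite[Lemmas 1.1, 1.3, 1.4]{DH} and
\cite[\S2]{Donkin}.

\begin{lem}\label{digits}
\begin{itemize}
\item[(a)] For $u\le p-1$ the modules $T(u)$, $L(u)$, $\nabla(u)$, $\Delta(u)$
coincide. For $p\le u\le2p-2$ the module $T(u)$ has good filtration factors
$\nabla(u)$ and $\nabla(2p-2-u)$, and simple head $L(2p-2-u)$.
\item[(b)] For $p-1\le u\le 2p-2$ and $v\ge0$ we have $T(u+pv)\cong T(u)\ot T(v)^F$,
and $T(u)$ is the projective cover of $L(2p-2-u)$ as a $G_1$-module.
\item[(c)] For $0\le b\le p-2$ we have $L(b)\ot L(p-2)\cong L(p-2-b)\oplus Q$, where
$Q$ is a sum of modules $T(u)$ with $p-1\le u\le p-2+b$.
\end{itemize}
\end{lem}

Call a tilting module \emph{projective} if it is projective over $G_1$, that is, if it
is a sum of modules $T(u)$ with $u\ge p-1$. Its tensor product with any tilting module
is again projective. In the notation of (b),
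\begin{equation}\label{invts}
T(u+pv)^{G_1}\cong T(v)^F\ \text{ if }u=2p-2,\qquad T(u+pv)^{G_1}=0\ \text{ otherwise.}
\end{equation}

All our complexes are bounded cochain complexes unless we say otherwise, and $Z^iX$ is
the kernel of $X^i\to X^{i+1}$. We work in additive categories $\mathcal C$ of modules
that are closed under summands and have finite-dimensional morphism spaces, so the
Krull--Schmidt theorem holds. A complex over $\mathcal C$ is \emph{minimal} if its
differentials lie in the radical. Every complex is the direct sum of a minimal one and
complexes $A\xrightarrow{1}A$ with $A$ indecomposable. The minimal part depends only
on the homotopy type.

Write $M\sim_{\mathcal C}N$ if $M\oplus A\cong N\oplus A'$ for some
$A,A'\in\mathcal C$. Thus homotopy equivalent complexes $X,Y$ over $\mathcal C$
satisfy $Z^iX\sim_{\mathcal C}Z^iY$.

\begin{lem}\label{homotopy}
The map from homotopy classes of chain maps $X\to Y$ to morphisms in the derived
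category is surjective if $\Ext^j(X^i,Y^{i-j})=0$ for all $i$ and all $j>0$. It is
injective if $\Ext^j(X^i,Y^{i-j-1})=0$ for all $i$ and all $j>0$.
\end{lem}

\begin{proof}
Use the spectral sequence with $E_1^{l,j}=\prod_i\Ext^j(X^i,Y^{i+l})$ that converges
to $\Hom(X,Y[l+j])$. Its term $E_2^{0,0}$ is the space of homotopy classes. The first
hypothesis kills the other terms of total degree $0$, and the second kills the higher
differentials into $E^{0,0}$.
\end{proof}

Recall that $\Rind_B^Gk_m$ is $\nabla(m)$ for $m\ge0$, zero for $m=-1$, and
$\Delta(-m-2)[-1]$ for $m\le-2$. The lengths in the next lemma are known from Parker's
work on good filtration dimension \cite{Parker}.

\begin{lem}\label{weyl}
Let $m=pj+r$ with $0\le r\le p-1$. Then $\Rind_B^Gk_m$ is represented by a unique
minimal complex $P(m)$ of tilting modules. It lies in degrees $[-j,0]$ if $j\ge0$, and
in degrees $[1,-j]$ if $j<0$. If $r=p-1$, all its terms are projective. Otherwise
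there is exactly one non-projective indecomposable summand. This lies in degree $-j$,
and is $L(r)$ for even $j$ and $L(p-2-r)$ for odd $j$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{homotopy}. By duality we may assume $m\ge0$, and we
use induction on $m$. The case $j=0$ is clear. If $r=p-1$, take $\St\ot P(j)^F$.

Now let $j\ge1$ and $r\le p-2$. The module $X=T(p+r)\ot\nabla(j-1)^F$ is a summand of
$L(r+1)\ot\nabla(pj-1)$, so it has a good filtration. Comparing characters gives an
exact sequence
\[
0\to\nabla\bigl(p(j-1)+p-2-r\bigr)\to X\to\nabla(m)\to0 .
\]
By Lemma~\ref{digits}(b), the complex $T(p+r)\ot P(j-1)^F$ representing $X$ has
projective tilting terms. It lies in degrees $[1-j,0]$. Lift the first map to a chain
map, form its cone, and take the minimal part.
\end{proof}

\section{The indecomposable summands of $F^e_*R$}

Fix $n\ge4$. Let $S=\operatorname{Sym}(E^{\oplus n})=k[x_1,y_1,\dots,x_n,y_n]$, where
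$x_i$ and $y_i$ have weights $1$ and $-1$ and the $y_i$ span a $B$-submodule. Grade
$S$ by $\Z^n$, so that $S_d=\nabla(d_1)\ot\dots\ot\nabla(d_n)$, and put
$|d|=\sum d_i$.

The ring $R=S^G$ is generated by the minors $x_iy_j-x_jy_i$ \cite{DP}. It is
Cohen--Macaulay of dimension $2n-3$ \cite{Hochster}. The minors cut out the rank one
locus $Z\subset\operatorname{Spec}S$, of codimension $n-1$. For $q=p^e$ we regard
$F^e_*R$ as $R$ viewed over its subring of $q$th powers. That subring is identified
with $R$ by means of the $\mathbb F_p$-form. Then $F^e_*R$ is the direct sum of the
$\Z^n$-graded modules $\bigoplus_\delta R_{c+q\delta}$, for $c\in[0,q-1]^n$.

By an \emph{$S$-module} we mean a $\Z^n$-graded $S$-module with a compatible rational
action of $G$. Morphisms preserve both structures. Let $\cT$ be the category of finite
direct sums of the modules $T(u)\ot S(\delta)$. Since each $S_d$ has a good
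filtration,
\begin{equation}\label{rigid}
\Ext^j(M,M')=0\qquad(M,M'\in\cT,\ j>0).
\end{equation}

Induction takes graded $B$-equivariant $S$-modules to $S$-modules in our sense. Put
$\bar S=S/(y_1,\dots,y_n)$ and
\[
\cO(a)=\Rind_B^G(k_a\ot\bar S)\qquad(a\in\Z).
\]
For $a\ge0$ this is the module $\bigoplus_{d\in\mathbb N^n}\nabla(a+|d|)$. It is
supported on $Z$ and generated by its component $\nabla(a)$ of degree $0$.

\begin{lem}\label{Ca}
The object $\cO(a)$ is represented by a unique minimal complex $C(a)$ over $\cT$, and
\[
C(a)^i=\bigoplus_{\ep\in\{0,1\}^n}P(a-|\ep|)^{i+|\ep|}\ot S(-\ep).
\]
In particular, $C(a)^i=0$ unless $-\max\{a,n-1\}\le i\le\max\{0,-a\}$.
\end{lem}

\begin{proof}
The Koszul resolution of $\bar S$ has $k_{-|\ep|}\ot S(-\ep)$ in degree $-|\ep|$. So
$\cO(a)$ is an iterated extension of the complexes $P(a-|\ep|)\ot S(-\ep)[|\ep|]$. By
\eqref{rigid} and Lemma~\ref{homotopy} it is represented by an iterated cone, and is
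determined up to homotopy. The new components of the differential join different
shifts of $S$, so the cone is minimal. The bounds follow from Lemma~\ref{weyl}.
\end{proof}

For all integers $a,t$ we define
\[
K(a,t)=Z^{-t}C(a).
\]

\begin{lem}\label{K}
\begin{itemize}
\item[(a)] $K(a,t)\in\cT$ if $t\le\min\{a,0\}$, or if $0\le a\le t$ and $t\ge n-2$.
\item[(b)] The modules $K(a,t)$ with $1\le a,t\le n-3$ are indecomposable and are not
in $\cT$. No one of them is a shift of another.
\end{itemize}
\end{lem}

\begin{proof}
(a) In the first case $C(a)$ vanishes above degree $-t$. In the second it vanishes
below degree $-t-1$ and is exact in negative degrees, so $K(a,t)\cong C(a)^{-t-1}$.

(b) Put $K=K(a,t)$ and $C=C(a)$. We have an exact sequence
\[
0\to K\to C^{-t}\to\dots\to C^0\to\cO(a)\to0 .
\]
For $M\in\cT$ and $i\le n-2$, both $H^i_Z(M)$ and $\Ext^i(\cO(a),M)$ vanish, because
$Z$ has codimension $n-1$. So $H^{t+1}_Z(K)\cong\cO(a)$, and $H^i_Z(K)=0$ for all
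other $i\le n-2$. This proves all but the indecomposability.

Let $\phi$ be an endomorphism of $K$. By dimension shifting, the obstructions to
extending $\phi$ to $C^{-t},\dots,C^0$ lie in the groups $\Ext^i(\cO(a),M)$ with
$M\in\cT$ and $i\le t+1$, and these vanish. Also $\phi$ lifts to the terms further
left. Indeed, the cycle modules there have finite left resolutions in $\cT$, so
\eqref{rigid} kills the obstructions.

Thus $\phi$ comes from a chain endomorphism $\tilde\phi$ of $C$. This acts on $\cO(a)$
by a scalar $\lambda$, as $\operatorname{End}_G\nabla(a)=k$. Then $\tilde\phi-\lambda$
is null-homotopic, and hence nilpotent because $C$ is minimal. So
$\operatorname{End}K$ is local.
\end{proof}

Write $T\{u\}=(T(u)\ot S)^G$ and $K\{a,t\}=K(a,t)^G$.

\begin{lem}\label{CM}
If $u\ge n-2$, then $T\{u\}$ is not a maximal Cohen--Macaulay $R$-module.
\end{lem}

\begin{proof}
By Lemma~\ref{Ca}, the resolution $C(n-2)$ of $\cO(n-2)$ begins with a single shift of
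$S$, in degree $1-n$. So a shift of $\cO(n-2)$ embeds in $H^{n-1}_Z(S)$, and
$H^{n-1}_Z(S)$ contains a copy of $\nabla(u)$.

The \v Cech complex of $T(u)\ot S$ on the minors has $G$-acyclic terms, and its
cohomology begins in degree $n-1$. Hence
\[
H^{n-1}_{R_+}(T\{u\})\cong\bigl(T(u)\ot H^{n-1}_Z(S)\bigr)^G
\supseteq\Hom_G(T(u),\nabla(u))\ne0 .
\]
As $n-1<2n-3$, the lemma follows.
\end{proof}

Here is the main result. Its proof is given in the next section.

\begin{thm}\label{main}
Let $p$ be any prime and $n\ge4$. Every indecomposable $\Z^n$-graded summand of
$F^e_*R$ is a shift of exactly one of the modules
\[
T\{u\}\quad(0\le u\le n-3),\qquad K\{a,t\}\quad(1\le a,t\le n-3).
\]
These modules are indecomposable, and all of them occur once $e\ge n-3$. In
particular, $R$ has FFRT.
\end{thm}

The theorem carries over to a number of other classical rings.

\begin{thm}\label{others}
The following rings have FFRT.
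\begin{itemize}
\item[(a)] The ring $R_\Lambda=\bigoplus_{d\in\Lambda}R_d$, for any subgroup $\Lambda$
with $\Z^n/\Lambda$ torsion-free.
\item[(b)] The ring $k[X]/I_3(X)$, for a generic matrix $X$ of any size.
\item[(c)] The ring $k[W]^G$, for any finite-dimensional $G$-module $W$ with all
weights less than $p$.
\item[(d)] For odd $p$, the invariants of any number of $2\times2$ matrices under
conjugation, and $k[X]/I_4(X)$ for a generic symmetric matrix $X$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Over its $q$th powers, $R$ is generated by the monomials in the minors with
exponents less than $q$. So each module $\bigoplus_\delta R_{c+q\delta}$ is generated
in degrees $\delta\in[0,n]^n$. By Theorem~\ref{main}, the summands of all these
modules lie in one finite set of graded modules, with no shifting allowed.

To obtain $F^e_*R_\Lambda$ we keep the degrees $\delta$ with $c+q\delta\in\Lambda$. If
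there are any, they form a coset of $\Lambda$. Its class in the lattice $\Z^n/\Lambda$
is that of $-c/q$, and so lies in a finite set independent of $e$ and $c$. The part of
a finitely generated graded $R$-module in one coset is finitely generated over
$R_\Lambda$. This proves (a). It also holds for $n<4$, since we may add vectors and
require their degrees to be zero.

(b) For $X$ of size $l\times l'$, this ring is
$k[E^{\oplus l}\oplus E^{*\oplus l'}]^{\GL_2}$ \cite{DP}. That is $R_\Lambda$, where
$n=l+l'$ and $\Lambda$ is given by $\sum_{i\le l}d_i=\sum_{i>l}d_i$.

(c) We first note that FFRT passes from a graded ring $A$ to $A^\Gamma$ when $\Gamma$
is finite of order prime to $p$. Indeed $F^e_*A^\Gamma$ is a summand of $F^e_*A$, and
$A$ is finite over $A^\Gamma$.

By the linkage principle, $W$ is a sum of modules $\nabla(d)$ with $d<p$. Trivial
summands only adjoin variables, so we omit them. Factoring a binary form into linear
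forms gives an isomorphism of $G$-algebras
\[
k[\nabla(d)]\cong\bigoplus_{m\ge0}\bigl(\nabla(m)^{\ot d}\bigr)^{\mathfrak S_d}.
\]
(The map is injective because every form factors, and the dimensions agree in each
degree.) Hence $k[W]^G=(R_\Lambda)^\Gamma$. Here $n$ is the sum of the degrees $d$,
the group $\Lambda$ consists of the vectors constant on the corresponding blocks, and
$\Gamma=\prod\mathfrak S_d$ has order prime to $p$.

(d) For the first ring apply (c) to copies of $L(2)\oplus L(0)$. The second is the
ring of vector invariants of $\mathsf O_3$ \cite{DP}. It is obtained from
$k[L(2)^{\oplus l}]^G$ by taking invariants under $\{\pm1\}$.
\end{proof}

\begin{cor}
Each ring $A$ in Theorem~\ref{others} has a simple ring of differential operators, and
every local cohomology module $H^i_I(A)$ has finitely many associated primes.
\end{cor}

\begin{proof}
The ring $R$ is strongly $F$-regular \cite{Hashimoto}. So is $A$, which up to
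adjoining variables is a direct summand of such a ring. A strongly $F$-regular graded
ring with FFRT has a simple ring of differential operators \cite{SV}. The second
assertion holds for all rings with FFRT \cite{DQ}.
\end{proof}

\section{Structure of a single Frobenius step}

Let $S'=k[x_i^p,y_i^p]$, graded so that $x_i^p$ and $y_i^p$ have the degree that $x_i$
has in $S$. As before, $S'$-modules are graded and $G$-equivariant. For an $S$-module
$M$ and $c\in[0,p-1]^n$, let $F_cM$ be the $S'$-module
$\bigoplus_\delta M_{c+p\delta}$.

For an $S'$-module $A$, let $\Phi A$ be $A^{G_1}$, viewed as an $S$-module through
$G/G_1\cong G$ and $S'\cong S$. Put $\Phi_c=\Phi F_c$. Taking $G_e$-invariants one
digit at a time gives
\begin{equation}\label{iterate}
F^e_*R\cong\bigoplus_{c_1,\dots,c_e}\bigl(\Phi_{c_e}\cdots\Phi_{c_1}S\bigr)^G .
\end{equation}
Shifting $M$ only permutes and shifts the modules $\Phi_cM$.

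For $0\le r\le p-1$, let $I(r)$ be the set of integers $i$ such that $i$ is even and
$r=0$, or $i$ is odd and $r=p-2$. Thus $I(0)=\Z$ when $p=2$. The next two theorems are
proved in Section 4.

\begin{thm}\label{step1}
If $M\in\cT$, then $\Phi_cM$ is a direct sum of an object of $\cT$ and shifts of the
modules $K(t,t)$ with $1\le t\le n-3$. Each of these $K(t,t)$ is a summand of
$\Phi_cS$ for some $c$.
\end{thm}

\begin{thm}\label{step2}
Let $1\le a,t\le n-3$, and write $a+|c|=pj+r$ with $0\le r\le p-1$. Then
$\Phi_cK(a,t)$ is a direct sum of an object of $\cT$, shifts of modules $K(t',t')$
with $1\le t'\le n-3$, and the module
\[
N=\begin{cases}
\displaystyle\bigoplus_{i\in I(r),\ 0\le i\le n-3-t}K(j+i,\,t+i)&\text{if }j\le t,\\[4ex]
\displaystyle\bigoplus_{i\in I(r),\ -t\le i\le-1}K(j+i,\,t+i+1)&\text{if }j>t.
\end{cases}
\]
All the indices occurring in $N$ lie between $1$ and $n-3$.
\end{thm}

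\begin{proof}[Proof of Theorem~\ref{main}]
By induction on $e$, each $\Phi_{c_e}\cdots\Phi_{c_1}S$ is a sum of shifts of modules
$T(u)\ot S$ and $K(a,t)$, with $1\le a,t\le n-3$. Since $F^e_*R$ is maximal
Cohen--Macaulay, \eqref{iterate} and Lemma~\ref{CM} force $u\le n-3$.

All these $S$-modules are reflexive, being free or kernels of maps of free modules.
The complement of $Z$ is a $G$-torsor over the punctured spectrum of $R$, and both
removed sets have codimension at least two. So $M\mapsto M^G$ is fully faithful on
reflexive modules. By Lemma~\ref{K}(b), the listed $R$-modules are therefore
indecomposable and distinct up to shift.

It remains to see that they occur. Suppose that the first entry of $c$ is $p-1$. Then
$F_c(T(u)\ot S)$ is filtered by modules $Q\ot S'(\delta)$ with $Q$ projective tilting,
and the filtration splits (see Lemma~\ref{P} and \eqref{line} below). One of the
factors is $T(u)\ot S_c\ot S'$, so $T(u+|c|)\ot S'$ is a summand. Here $|c|$ may be
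any integer in $[p-1,n(p-1)]$. We now apply \eqref{invts}.
\begin{itemize}
\item Taking $u=0$ and $|c|=2p-2$ shows that $S$ is a summand of $\Phi_cS$. So
whatever occurs for one $e$ occurs for all larger $e$.
\item For $u\le n-4$, taking $|c|=(p-1)(u+3)+1$ produces $T(u+1)\ot S$ from
$T(u)\ot S$.
\end{itemize}
The modules $K(t,t)$ occur for $e=1$. Theorem~\ref{step2} moves the first index in
either direction.
\begin{itemize}
\item For $2\le a\le t$, taking $a+|c|=p(a-1)$ and $i=0$ produces $K(a-1,t)$ from
$K(a,t)$.
\item For $t\le a\le n-4$, taking $|c|=(p-1)(a+3)+1$ gives $j=a+2$ and $r=p-2$. Then
$i=-1$ produces $K(a+1,t)$.
\end{itemize}
All these values of $|c|$ lie in the allowed range, and at most $n-3$ steps are
needed.
\end{proof}

\section{Proof of Theorems \ref{step1} and \ref{step2}}

Let $\cP$ be the category of finite direct sums of $S'$-modules $Q\ot S'(\delta)$,
with $Q$ projective tilting. Let $\cA\supset\cP$ consist of the summands of
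$S'$-modules that have a finite filtration with factors $T(u)\ot S'(\delta)$. We write
$\cA/\cP$ for the quotient by the morphisms that factor through $\cP$. Two objects are
isomorphic there exactly when they are related by $\sim_\cP$.

\begin{lem}\label{P}
Let $A\in\cA$ and $P\in\cP$. Then $\Ext^j(A,P)=\Ext^j(P,A)=0$ for $j>0$. We have
$Q\ot A\in\cP$ for every projective tilting module $Q$. Moreover $P$ is
$G_1$-injective and $\Phi P\in\cT$.
\end{lem}

\begin{proof}
For the first claim it suffices to show that $Q\ot S'_d$ has a good filtration when
$Q$ is projective tilting. Now $S'_d$ is filtered by modules $\nabla(u)^F$, and $Q$ is
a summand of $\St\ot T$ for some tilting module $T$. So this follows from
$\St\ot\nabla(u)^F\cong\nabla(pu+p-1)$. In particular $\cP$ is closed under
extensions, which gives the second claim. The last follows from \eqref{invts}.
\end{proof}

Combining this with Lemma~\ref{homotopy}, we obtain the following for complexes $X,Y$
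over $\cA$.
\begin{itemize}
\item[$(*)$] Homotopy classes $X\to Y$ correspond bijectively to derived morphisms if
one of the complexes is over $\cP$, or if both are over $\cP$ outside one common
degree. The correspondence is injective if both are over $\cP$ outside the same two
consecutive degrees.
\end{itemize}

The next lemma is where the lowest digit is split off. Put $A_0=F_0S$.

\begin{lem}\label{mult}
Let $M=T\ot S(-\ep)$, with $T$ tilting and $\ep\in\{0,1\}^n$. Then $M_c$ is a tilting
module, $F_cM$ lies in $\cA$, and the multiplication map
\[
M_c\ot A_0\longrightarrow F_cM
\]
is an isomorphism in $\cA/\cP$. It is natural in $M$.
\end{lem}

\begin{proof}
First take a single vector, so that $S=k[x,y]$. This is free over $S'$ on the
monomials $x^iy^j$ with $i,j<p$. Those of degree $b$ and of degree $p+b$ give an exact
sequence
\begin{equation}\label{line}
0\to L(b)\ot S'\to F_bS\to L(p-2-b)\ot S'(-1)\to0\qquad(0\le b\le p-1),
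\end{equation}
where $L(-1)=0$.

The multiplication map $L(b)\ot F_0S\to F_bS$ is surjective, and it is bijective on
the submodules in \eqref{line}. On the quotients it is induced by a surjection
$L(b)\ot L(p-2)\to L(p-2-b)$. The kernel of this surjection is projective tilting.
That is clear for $b=p-1$. For smaller $b$ the kernel is the module $Q$ of
Lemma~\ref{digits}(c), because the head of $Q$ does not involve $L(p-2-b)$. By
Lemma~\ref{P}, multiplication is therefore split surjective with kernel in $\cP$.

Now let $n$ be arbitrary. If $c-\ep$ has no negative entry, then
$M_c=T\ot\bigotimes_iL(c_i-\ep_i)$. Our map is the tensor product of the identity of
$T$ with $n$ maps of the kind just considered. So it is split surjective, and its
kernel is in $\cP$ by Lemma~\ref{P}. If $c_i-\ep_i=-1$ for some $i$, then $M_c=0$. In
that case $F_cM\in\cP$, because its $i$th tensor factor is a shift of
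$\St\ot k[x_i^p,y_i^p]$.
\end{proof}

Put $\bar S'=S'/(y_1^p,\dots,y_n^p)$, and $\cO'(X)=\Rind_B^G(X\ot\bar S')$ for a
complex $X$ of $B$-modules. Since $F_c\bar S\cong k_{|c|}\ot\bar S'$, the complex
$F_cC(a)$ represents $\cO'(k_{a+|c|})$.

\begin{lem}\label{Y}
Let $a+|c|=m=pj+r$ with $0\le r\le p-1$. The minimal part $Y(m)$ of $F_cC(a)$ depends
only on $m$, and has the following properties.
\begin{itemize}
\item[(a)] $Y(m)^l\in\cP$ for $l\ne-j$.
\item[(b)] If $j$ is even and $r\le p-2$, then $Y(m)^{-j}\sim_\cP L(r)\ot A_0$.
\item[(c)] If $j\ge n$, then $Y(m)^l=0$ for $l<-j$. If $j<0$, then $Y(m)^l=0$ for
$l>-j$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemmas~\ref{Ca} and~\ref{mult}, $F_cC(a)$ is isomorphic to $C(a)_c\ot A_0$ as a
complex over $\cA/\cP$. Now $C(a)_c$ is a complex of tilting modules representing
$\Rind_B^Gk_m$, so it is homotopy equivalent to $P(m)$. By Lemmas~\ref{weyl}
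and~\ref{P}, the image of $P(m)\ot A_0$ in $\cA/\cP$ is concentrated in degree $-j$. A
minimal complex stays minimal in $\cA/\cP$, and (a) and (b) follow. By (a) and $(*)$,
the minimal part is determined by the object $\cO'(k_m)$.

For (c), use the Koszul resolution of $\bar S'$. It exhibits $\cO'(k_m)$ as an
iterated extension of the complexes
\[
X_\ep=P(m-p|\ep|)\ot S'(-\ep)[|\ep|].
\]
By Lemma~\ref{weyl}, these all lie in degrees $\ge-j$ if $j\ge n$, and in degrees
$\le-j$ if $j<0$.

Let $j\ge n$, and suppose that the lowest non-zero term $P$ of $Y(m)$ is in degree
$l<-j$. Then $P\in\cP$. The projection $Y(m)\to P[-l]$ is not null-homotopic, by
minimality, so by $(*)$ it is non-zero in the derived category. But $(*)$ also gives
$\Hom(X_\ep,P[-l])=0$ for every $\ep$, a contradiction. For $j<0$, argue in the same
way with the inclusion of the highest term.
\end{proof}

Let $f$ span the Lie algebra of the unipotent radical of $B$. It commutes with that
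radical, and $\St$ is free of rank one over $k[f]/(f^p)$. So there is an unbounded
exact complex $J$ of $B$-modules with
\[
J^{2i}=\St\ot k_{2pi+p-1},\qquad J^{2i+1}=\St\ot k_{2pi+p+1},
\]
whose differentials are $f$ in even degrees and $f^{p-1}$ in odd degrees. We have
$Z^{2i}J=k_{2pi}$. Write $J^{[u,v]}$ for the part of $J$ in degrees $u$ to $v$.

\begin{lem}\label{J}
Let $m=pj+r$ as above. Then $\cO'(J^{[u,v]}\ot k_m)$ is represented by a complex $X$
over $\cP$, and $\Phi X$ is homotopy equivalent to
\[
\bigoplus_{i\in I(r),\ u\le i\le v}C(j+i)[-i].
\]
\end{lem}

\begin{proof}
By the tensor identity, $\cO'(\St\ot k_w)$ is represented by $\St\ot Y(w)$, which is a
complex over $\cP$. Iterated cones give $X$.

The $f$-invariants of $J^i\ot k_m$ form a line. Its weight is $pi+m$ for even $i$, and
$p(i-1)+2+m$ for odd $i$. This weight is divisible by $p$ exactly when $i\in I(r)$,
and it then equals $p(j+i)$. The differentials kill these lines. So the
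$B_1$-invariants of $J^{[u,v]}\ot k_m$, after untwisting, form the complex
$\bigoplus_ik_{j+i}[-i]$, with zero differential.

On equivariant $S'$-modules, the functors $(\ind_B^G-)^{G_1}$ and
$\ind_{B/B_1}^{G/G_1}((-)^{B_1})$ agree. Indeed, both are right adjoint to restriction
along $B\to G/G_1$. Each of the four functors involved has an exact left adjoint, so
the derived composites agree too. The terms of $X$ are $G_1$-injective, and those of
$J\ot k_m\ot\bar S'$ are $B_1$-injective. Hence $\Phi X$ represents
$\bigoplus_i\cO(j+i)[-i]$. It is a complex over $\cT$, so \eqref{rigid} and
Lemma~\ref{homotopy} finish the proof.
\end{proof}

We can now compute $\Phi$ on the cycles of $Y(m)$. The idea is to replace the one bad
term by a piece of $J$, extending to the side on which it does not change the cycles.

\begin{lem}\label{key}
Let $m=pj+r$ as above and $t\in\Z$. For all sufficiently large $s$,
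\[
\Phi Z^{-t}Y(m)\ \sim_\cT\
\begin{cases}
\displaystyle\bigoplus_{i\in I(r),\ 0\le i<2s}K(j+i,\,t+i)&\text{if }j\le t,\\[4ex]
\displaystyle\bigoplus_{i\in I(r),\ -2s\le i<0}K(j+i,\,t+i+1)&\text{if }j>t.
\end{cases}
\]
\end{lem}

\begin{proof}
Put $Y=Y(m)$ and $l=-t$. In each case we show that $Z^lY\sim_\cP Z^lX$ for a suitable
complex $X$ over $\cP$. Since $\Phi$ is left exact and takes $\cP$ into $\cT$, the
result then follows from Lemma~\ref{J}.

\emph{Case $l\le-j$.} There is a triangle of complexes of $B$-modules
\[
k_{m+2ps}[-2s]\to k_m\to J^{[0,2s-1]}\ot k_m\to{}.
\]
Put $Y'=Y(m+2ps)[-2s]$. By Lemma~\ref{Y}, both $Y'$ and $Y$ are over $\cP$ outside
degree $-j$. So by $(*)$ the first arrow induces a chain map $g:Y'\to Y$.

Its cone $D$ is isomorphic in the derived category to the complex $X$ over $\cP$ that
represents $\cO'(J^{[0,2s-1]}\ot k_m)$. The cone is over $\cP$ outside degrees $-j-1$
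and $-j$. By $(*)$, the isomorphism and its inverse lift to chain maps, and both
composites are homotopic to the identity.

So the minimal part of $D$ is over $\cP$. The summands of $D^{-j-1}$ that are not in
$\cP$ are those of $Y'^{-j}$, and they must cancel against summands of $D^{-j}$. For
large $s$ we have $Y'^i=0$ for $i<-j$, by Lemma~\ref{Y}(c). It follows that
\[
Z^lD\sim_\cP Z^lX\oplus Y'^l .
\]

We also compute $Z^lD$ directly. It consists of the pairs
$(y',y)\in Y'^{l+1}\oplus Y^l$ with $dy'=0$ and $dy+gy'=0$. For large $s$, the
cohomology of $Y'$ is concentrated in degree $2s>1-j$. As $Y'^{l-1}=0$, the
differential maps $Y'^l$ isomorphically onto $Z^{l+1}Y'$. Hence
$(w,z)\mapsto(dw,\,z-gw)$ is an isomorphism $Y'^l\oplus Z^lY\to Z^lD$. Cancelling
$Y'^l$ by the Krull--Schmidt theorem gives $Z^lY\sim_\cP Z^lX$.

\emph{Case $l>-j$.} This time use the triangle
\[
(J^{[-2s,-1]}\ot k_m)[-1]\to k_m\to k_{m-2ps}[2s]\to{}.
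\]
Put $Y''=Y(m-2ps)[2s]$. It is over $\cP$ outside degree $-j$, and for large $s$ it
vanishes above that degree. The second arrow induces a chain map $Y\to Y''$. Let $D$
be its cone shifted by $-1$, so that $D^i=Y^i\oplus Y''^{i-1}$.

As before, $D$ is homotopy equivalent to a complex $X$ over $\cP$, which now
represents $\cO'(J^{[-2s,-1]}\ot k_m)[-1]$. The summands not in $\cP$ cancel between
degrees $-j$ and $1-j$. So $Z^lD\sim_\cP Z^lX\oplus Y''^{l-1}$. On the other hand
$Y''^l=0$, so $Z^lD=Z^lY\oplus Y''^{l-1}$. Again $Z^lY\sim_\cP Z^lX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step1}]
Let $0\le b\le p-2$. Choose an even $j\ge n$ and put $m=pj+b$. The complex $Y(m)$ is
exact in negative degrees and vanishes below degree $-j$. So Lemma~\ref{Y}(b) gives
\[
L(b)\ot A_0\sim_\cP Y(m)^{-j}\cong Z^{1-j}Y(m).
\]
Apply Lemma~\ref{key} with $t=j-1$, and discard the terms that lie in $\cT$ by
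Lemma~\ref{K}(a). Since $j$ is even, we get
\begin{equation}\label{diag}
\Phi(L(b)\ot A_0)\ \sim_\cT\bigoplus_{t\in I(b),\ 1\le t\le n-3}K(t,t).
\end{equation}

For $M\in\cT$, Lemma~\ref{mult} shows that $F_cM$ is related by $\sim_\cP$ to a sum of
shifts of modules $L(b)\ot A_0$ with $b\le p-2$. The first assertion follows from
\eqref{diag}, Lemma~\ref{K}(b) and the Krull--Schmidt theorem. For the second, take
$c=(b,0,\dots,0)$ with $b=0$ or $b=p-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{step2}]
Put $m=a+|c|$. As $F_c$ is exact,
\[
F_cK(a,t)=Z^{-t}F_cC(a)\cong Z^{-t}Y(m)\oplus A,
\]
where $A$ is a summand of $F_cC(a)^{-t}$. Theorem~\ref{step1} describes $\Phi A$, and
Lemma~\ref{key} describes $\Phi Z^{-t}Y(m)$. It remains to examine the modules
$K(a',t')$ given by that lemma. Note that $1\le m\le np-3$.

Suppose that $j\le t$. Then $0\le a'\le t'$ and $t'\ge1$. The terms with $t'\ge n-2$
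lie in $\cT$, by Lemma~\ref{K}(a). Also $a'=0$ would require $j=i=r=0$, which is
impossible because $m\ge1$.

Suppose that $j>t$. Then $t'\le a'$ and $t'\le t$. The terms with $t'\le0$ lie in
$\cT$. If $i$ is even, then $i\le-2$ and $j\le n-1$. If $i$ is odd, then $r=p-2$, so
$j\le n-2$. In both cases $a'=j+i\le n-3$.

So the remaining terms are those of $N$, with all indices between $1$ and $n-3$. By
Lemma~\ref{K}(b) and the Krull--Schmidt theorem, they are summands of $\Phi_cK(a,t)$.
\end{proof}

\section{Examples: $p=2$}

In this section and the next, $T_u$ stands for a shift of $T(u)\ot S$. Each complex is
written so that it ends in degree $0$. The ranks of the modules $K(a,t)$ are
alternating sums of the ranks of the terms.

For $p=2$ the complexes $P(0)$, $P(1)$, $P(3)$ have a single term, and $P(2)$ is
$T(0)\to T(2)$.

\medskip\noindent
\emph{$n=5$.} We have
\begin{align*}
C(1)&:\quad T_2\to T_1^5\oplus T_0\to T_0^{10}\to T_0^5\to T_1,\\
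C(2)&:\quad T_1\to T_0^5\to T_0^{10}\to T_1^5\oplus T_0\to T_2 .
\end{align*}
There are seven summands. The modules $T\{0\}$, $T\{1\}$, $T\{2\}$ have ranks
$1,2,4$. The modules $K\{1,1\}$ and $K\{2,2\}$ have rank $3$, and $K\{1,2\}$ and
$K\{2,1\}$ have rank $7$. The last two first appear for $e=2$. They arise from
$\Phi_0K(2,2)$ and from $\Phi_{(1,1,1,1,1)}K(1,1)$ respectively.

\medskip\noindent
\emph{$n=6$.} Here
\[
C(3):\quad T_1\to T_0^6\to T_0^{20}\to T_1^{15}\oplus T_0^6\to T_2^6\to T_3 .
\]
So $K\{3,1\}$ has rank $20$. The second syzygy of $\cO(3)$ in its minimal free
resolution has rank $14$. Thus in small characteristic the summands need not be
ordinary syzygies.

\section{Examples: $p=3$}

The first case with $p<n-2$ is $n=6$. The complex $P(3)$ is $T(1)\to T(3)$, and
\begin{align*}
C(1)&:\quad T_3\to T_2^6\oplus T_1\to T_1^{15}\to T_0^{20}\to T_0^6\to T_1,\\
C(2)&:\quad T_2\to T_1^6\to T_0^{15}\to T_0^{15}\to T_1^6\to T_2,\\
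C(3)&:\quad T_1\to T_0^6\to T_0^{20}\to T_1^{15}\to T_2^6\oplus T_1\to T_3 .
\end{align*}
There are thirteen summands. The modules $T\{0\},\dots,T\{3\}$ have ranks $1,2,3,6$,
and the ranks of the $K\{a,t\}$ are as follows.
\[
\begin{array}{c|ccc}
&t=1&t=2&t=3\\\hline
a=1&4&16&14\\
a=2&9&6&9\\
a=3&14&16&4
\end{array}
\]
For $\Phi_cK(1,1)$, the module $N$ of Theorem~\ref{step2} is non-zero for six values
of $|c|$:
\[
\begin{array}{c|cccccc}
|c|&0&2&3&6&9&12\\\hline
N&K(1,2)&K(1,1)\oplus K(3,3)&K(2,2)&K(1,1)&K(2,1)&K(3,1)
\end{array}
\]

\end{document}
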